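\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\cutrk}{\mathsf{cutrk}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}

\title{A polynomial expander theorem for rankwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for each fixed $\eps>0$, every graph of rankwidth $k$ has a vertex-minor on $N\ge k^{\Omega(1)}$ vertices in which every set $X$ of at most $N/2$ vertices has cut-rank at least $|X|/N^{\eps}$. Thus, up to a polynomial, expanders are the only vertex-minor obstruction to small rankwidth. Equivalently, if every $n$-vertex vertex-minor of $G$ has rankwidth at most $t\cdot n^{1-\eps}$, then $G$ has rankwidth $t^{O(1)}$. The analogous statements for treewidth and minors, and for rankwidth and pivot-minors, are false.

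Unavoidable vertex-minors of graphs of large rankwidth were previously known from the grid theorem of Geelen, Kwon, McCarty, and Wollan~[JCTB~2023], whose bounds come from iterated Ramsey arguments. Our theorem reduces the question of a polynomial bound in their theorem to graphs of almost linear rankwidth. The main ingredients are a bound on the number of vertices needed to preserve many connectivities at once, and a cut-matching game for cut-rank.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The theory of a width parameter has two sides: algorithms for graphs of small width, and obstructions in graphs of large width. For treewidth both are well developed. In particular, Chekuri and Chuzhoy~\cite{CC16} showed that the grid theorem of Robertson and Seymour~\cite{RS86} holds with a polynomial bound. For rankwidth, optimal decompositions of bounded width can be found in almost-linear time by the algorithm of Korhonen and Soko{\l}owski~\cite{KS24}, but the known bounds on the obstruction side are far from polynomial.

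The \emph{cut-rank} $\cutrk_G(X)$ of a set $X\subseteq V(G)$ is the $\GF(2)$-rank of the adjacency matrix between $X$ and $V(G)\setminus X$. The \emph{rankwidth} $\rw(G)$, defined by Oum and Seymour~\cite{OS06}, is the least $k$ for which some cubic tree with leaf set $V(G)$ displays only cuts of cut-rank at most $k$. A one-vertex graph has rankwidth $0$. A \emph{local complementation} complements the subgraph induced by the neighborhood of a vertex, and a \emph{vertex-minor} of $G$ is a graph obtained by local complementations and vertex deletions. Neither operation increases rankwidth~\cite{Oum05}.

We call an $N$-vertex graph $H$ an \emph{$\eps$-expander} if $\cutrk_H(X)\ge |X|/N^{\eps}$ whenever $|X|\le N/2$. Every cubic tree has an edge with at least a third of the leaves on each side, so for $N\ge2$ such a graph has rankwidth at least $N^{1-\eps}/3$. Our main result is the following converse.

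\begin{theorem}
\label{thm:main}
Let $\eps\in(0,1/2]$, and let $k$ be large enough in terms of $\eps$. Every graph of rankwidth $k$ has a vertex-minor that is an $\eps$-expander with at least $k^{\eps^3/5000}$ vertices.
\end{theorem}

Hence the rankwidth of a graph is polynomially tied to the number of vertices of its largest $\eps$-expander vertex-minor. We have not optimized the exponent. We obtain Theorem~\ref{thm:main} from the following form of it, in which a bound that depends on the number of vertices is turned into one that does not.

\begin{theorem}
\label{thm:narrow}
Let $\eps\in(0,1/2]$, and let $t$ be an integer that is large enough in terms of $\eps$. If every vertex-minor $H$ of a graph $G$ satisfies $\rw(H)\le t\cdot|V(H)|^{1-\eps}$, then $\rw(G)\le t^{5000/\eps^3}$.
\end{theorem}

Nothing of this kind holds for treewidth and minors: grids have unbounded treewidth, while their $n$-vertex minors have treewidth $O(\sqrt n)$. By the correspondence between rankwidth and matroid branchwidth~\cite{Oum05}, the fundamental graphs of grids show in the same way that vertex-minors cannot be replaced by pivot-minors.

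\paragraph{Obstructions for rankwidth.}
Oum~\cite{Oum05} showed that rankwidth $k$ is witnessed by a vertex-minor with $O(6^k)$ vertices. The central result is the grid theorem of Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}: there is a function $g$ so that every graph of rankwidth at least $g(s)$ has the $s\times s$ \emph{comparability grid}, the comparability graph of the product order on $\{1,\dots,s\}^2$, as a vertex-minor. Its proof applies Ramsey-type theorems repeatedly. Expansion with respect to cut-rank was considered by Anand~\cite{Anand}, who finds an induced subgraph whose balanced cuts all have large cut-rank. Such a subgraph can be arbitrarily large compared to its rankwidth, as subdivided grids show. Table~\ref{tab:history} compares these results. We are not aware of an earlier polynomial bound that forces a vertex-minor of almost linear rankwidth.

\begin{table}[ht]
\centering
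\begin{tabular}{|c|c|l|}
\hline
Reference & Rankwidth assumed & Structure found\\ \hline
\cite{Oum05} & $s$ & vertex-minor of rankwidth $s$ on $O(6^s)$ vertices\\
\cite{GKMW} & Ramsey-type in $s$ & $s\times s$ comparability grid as a vertex-minor\\
\cite{Anand} & $72s$ & induced subgraph with balanced cut-ranks $\ge s$\\
This paper & $s^{O(\eps^{-3})}$ & $\eps$-expander vertex-minor on $\ge s$ vertices\\ \hline
\end{tabular}
\caption{Structures forced by large rankwidth.}
\label{tab:history}
\end{table}

\paragraph{Consequences.}
We do not prove that the function $g$ above can be taken to be polynomial. We do reduce this question, and every question of the same form, to expanders. The following is immediate from Theorem~\ref{thm:main} and the lower bound on the rankwidth of an expander.

\begin{corollary}
\label{cor:red}
For every sequence of graphs $H_1,H_2,\dots$, the following are equivalent.
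\begin{enumerate}
\item There is a polynomial $p$ so that every graph of rankwidth at least $p(s)$ has a vertex-minor isomorphic to $H_s$.
\item There are $\eps>0$ and a polynomial $p$ so that every $\eps$-expander with at least $p(s)$ vertices has a vertex-minor isomorphic to $H_s$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} is also a statement about quantum graph states. There, cut-rank is entanglement entropy, and vertex-minors are produced by single-qubit Clifford gates and Pauli measurements~\cite{HEB04}. So any graph state of rankwidth $k$, however many qubits it has, can be turned by single-qubit operations into a state on $N\ge k^{\Omega(1)}$ qubits in which every cut is maximally entangled up to a factor $N^{\eps}$.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:shrink} shows how to shrink a vertex set while preserving connectivities. Section~\ref{sec:regions} constructs the regions in which the cut-matching game is played. Section~\ref{sec:game} plays the game and proves the two theorems, and Section~\ref{sec:concl} lists open problems.

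\section{Overview}
\label{sec:overview}
We sketch the proof of Theorem~\ref{thm:narrow}. Suppose that all $n$-vertex vertex-minors of $G$ have balanced cuts of rank at most $tn^{1-\eps}$, but that $\rw(G)$ is a high power of $t$. We build a small vertex-minor in rounds. Each round finds a cheap balanced cut of the part built so far, and adds a few vertices that make this cut expensive. A potential function shows that this cannot go on for long.

\subsection{Preserving many connectivities}
Up to local complementation, there are three ways to remove a vertex, and at most one of them lowers the connectivity between a given pair of vertex sets~\cite{Oum05}. Given several pairs, we remove vertices for as long as all their connectivities are preserved. We need the number of remaining vertices to be linear in the size of the boundary, up to a factor $t^{O(1)}$.

Consider the remaining vertices at which the first way of removal harms one fixed pair and the second way harms another. Removing them in the third way preserves both pairs. In a grid, this amounts to letting horizontal and vertical paths cross, which is the step that minors and pivot-minors cannot take. We assign a vector to each of these vertices and show that a subspace of dimension $d$ contains at most $d^4$ of the vectors. Then we keep a random sample of the vertices and remove the others in the third way. The cheap cuts of the resulting vertex-minor force the sampled vectors into a few subspaces of small dimension. A union bound shows that this is possible only if there were few vertices to begin with.

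\subsection{Regions and the game}
Each round is played in its own region. We find the regions in a partition that minimizes a convex function of the cut-ranks of its parts. Since splitting a part does not help, each part is well connected inside. Since merging parts does not help, many parts are independently connected to the rest of the graph. We first shrink everything outside the regions, keeping one terminal set linked to each region, and then shrink one region per round.

The connections made in one round must not run through a later region, because shrinking that region could destroy them. For treewidth one would simply delete the later regions, but an induced subgraph does not keep its cut-ranks when vertices outside it are removed by local complementation. We instead charge a partition $(X,Y)$ of a set $Z$ the amount $\cutrk(X)+\cutrk(Y)-\cutrk(Z)$, which our shrinking operations outside $Z$ leave unchanged. By matroid intersection, a lower bound on this quantity is certified by two ordinary connectivities.

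\paragraph{Comparison to earlier techniques.}
Playing the cut-matching game of Khandekar, Rao, and Vazirani~\cite{KRV} in disjoint well-connected clusters, and finding such clusters with a potential function, follows Chekuri and Chuzhoy~\cite{CC16,CC15}. An entropy potential for the game appears in~\cite{KKOV}; ours is defined on partitions because there are no flows to follow. Preserving two connectivities was studied by Chen and Whittle~\cite{CW14} for matroids and by Lee and Oum~\cite{LO} for vertex-minors and pivot-minors. Bounding the number of essential vertices by independent tensors is in the spirit of the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW20}, and our union bound is a sample compression argument~\cite{LW86}.

\section{Preliminaries}
\label{sec:prelim}
Logarithms are in base $2$, and $0\log0=0$. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. From now on $\eps\in(0,1/2]$ is fixed, and $t$ is an integer that is large enough in terms of $\eps$.

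\paragraph{Isotropic systems.}
We use the isotropic systems of Bouchet~\cite{Bou88}. Let $\F$ be a field of characteristic $2$. It is $\GF(2)$ everywhere except in the proof of Lemma~\ref{lem:iso}, but Lemmas~\ref{lem:drop}--\ref{lem:basis} and~\ref{lem:spread} are proved for every such field. We equip $\F^2$ with the form $\langle(a,b),(a',b')\rangle=ab'+a'b$, so that two vectors are orthogonal exactly when they are linearly dependent. We equip $(\F^2)^V$ with the sum of these forms.

A \emph{system} on a finite set $V=V(L)$ is a subspace $L\subseteq(\F^2)^V$ with $L=L^\perp$. For $X\subseteq V$, let $L[X]$ be the space of vectors of $L$ that vanish outside $X$, and let
\[\lambda_L(X)=|X|-\dim L[X].\]
We drop the subscript when $L$ is clear. The projection of $L$ to $X$ is the orthogonal complement of $L[X]$ in $(\F^2)^X$, and the kernel of this projection is $L[V\setminus X]$. Comparing dimensions gives $\lambda(X)=\lambda(V\setminus X)$. Moreover, $\lambda$ is submodular and $0\le\lambda(X)\le|X|$. It follows that adding a vertex to a set changes $\lambda$ by at most $1$, and that
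\begin{equation}
\label{eq:posi}
\lambda(X\setminus Y)+\lambda(Y\setminus X)\le\lambda(X)+\lambda(Y).
\end{equation}

A \emph{direction} is a one-dimensional subspace of $\F^2$. Over $\GF(2)$ there are three. \emph{Removing} $v$ in the direction $p$ produces
\[\{s|_{V-v} : s\in L,\ s_v\in p\},\]
which is a system on $V-v$. Removals commute, and a system obtained by a sequence of removals is a \emph{minor}. If $G$ has adjacency matrix $A$, then $L_G=\{(a_v,(Aa)_v)_{v\in V(G)}: a\in\GF(2)^{V(G)}\}$ is a system with $\lambda_{L_G}=\cutrk_G$.

\begin{lemma}[\cite{Bou88}; see also \cite{Oum05}]
\label{lem:bouchet}
For every minor $L$ of $L_G$ there is a vertex-minor $H$ of $G$ with $V(H)=V(L)$ and $\cutrk_H=\lambda_L$.
\end{lemma}

\begin{lemma}
\label{lem:drop}
Let $L'$ be obtained from $L$ by removing $v$ in the direction $p$, and let $X\subseteq V-v$. Then $\lambda_{L'}(X)$ equals $\lambda_L(X)$ or $\lambda_L(X)-1$. In the latter case, there is $s\in L[X+v]$ so that $s_v$ spans $p$.
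\end{lemma}
\begin{proof}
The space $L'[X]$ contains $L[X]$ and is the image of $\{s\in L[X+v]:s_v\in p\}$. In the latter space $L[X]$ has codimension $1$ if such an $s$ exists, and codimension $0$ otherwise.
\end{proof}

\paragraph{Connectivity.}
A \emph{pair} is an ordered pair $(A,B)$ of disjoint subsets of $V$. Its connectivity $\kappa_L(A,B)$ is the minimum of $\lambda_L(X)$ over $A\subseteq X\subseteq V\setminus B$. By Lemma~\ref{lem:drop} and symmetry, removing vertices outside $A\cup B$ cannot increase it. A minor \emph{preserves} the pair if it contains $A\cup B$ and the connectivity is unchanged. A direction $p$ is \emph{bad} at $v\notin A\cup B$ for the pair if removing $v$ in the direction $p$ does not preserve the pair. As removals commute, a bad direction stays bad in every minor that contains $v$ and preserves the pair.

For $\GF(2)$, the next lemma is due to Oum~\cite{Oum05}.

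\begin{lemma}
\label{lem:onebad}
A pair $(A,B)$ has at most one bad direction at each vertex $v\notin A\cup B$.
\end{lemma}
\begin{proof}
Let $\kappa=\kappa(A,B)$ and suppose that $p_1\ne p_2$ are bad. By Lemma~\ref{lem:drop}, for $i=1,2$ there is a set $X_i$ with $A\subseteq X_i\subseteq V\setminus(B+v)$ and $\lambda(X_i)=\kappa$, and a vector in $L[X_i+v]$ whose $v$-coordinate spans $p_i$. Let $X=X_1\cup X_2$. Submodularity gives $\lambda(X)\le\kappa$. Since $L[X+v]$ projects onto $\F^2$ at $v$, we get $\lambda(X+v)=\lambda(X)-1<\kappa$, a contradiction.
\end{proof}

We say that a minor $L'$ is obtained by \emph{shrinking} $X$ if only vertices of $X$ are removed and $\lambda_{L'}(V\setminus X)=\lambda_L(V\setminus X)$. Then $L'[V\setminus X]=L[V\setminus X]$. In particular, \emph{shrinking $X$ does not change $\lambda$ on any set disjoint from $X$}.

\begin{lemma}
\label{lem:basis}
Every set $X$ can be shrunk to a set $B\subseteq X$ of size $\lambda_L(X)$. This set satisfies $\kappa_L(B,V\setminus X)=\lambda_L(X)$.
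\end{lemma}
\begin{proof}
If $|X|>\lambda(X)$, take $s\in L[X]$ and $v\in X$ with $s_v\neq0$, and remove $v$ in a direction that does not contain $s_v$. This does not lower $\lambda(V\setminus X)$, since otherwise Lemma~\ref{lem:drop} would give a vector of $L$ that is not orthogonal to $s$. Repeat until $\lambda_L(X)$ vertices of $X$ remain. They form a set $B$ for which $(B,V\setminus X)$ has connectivity $|B|$ in the minor, and hence also in $L$.
\end{proof}

\paragraph{Costs.}
Partitions may have empty parts. The \emph{cost} of a partition $\Pc$ of a set $Z\subseteq V$ is
\[\cost(\Pc)=\sum_{P\in\Pc}\lambda(P)-\lambda(Z),\]
and for two parts we write $\cost(X,Y)$. Moving one vertex to another part changes the cost by at most $2$. The cost is the codimension of $\bigoplus_{P\in\Pc}L[P]$ in $L[Z]$. Therefore:
\begin{itemize}
\item the cost is non-negative, and merging parts does not increase it;
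\item restricting $\Pc$ to $Z'\subseteq Z$ does not increase it, as $L[Z']\cap\bigoplus_P L[P]=\bigoplus_P L[P\cap Z']$;
\item the common refinement of two partitions of $Z$ costs at most the sum of their costs, as its direct sum is the intersection of their direct sums.
\end{itemize}
For disjoint $A,B\subseteq Z$, let $\iota_Z(A,B)$ be the minimum of $\cost(X,Z\setminus X)$ over $A\subseteq X\subseteq Z\setminus B$.

\paragraph{Narrow systems.}
A set $X$ is \emph{balanced on $T$} if $|T|/3\le|X\cap T|\le2|T|/3$. A system over $\GF(2)$ is \emph{narrow} if for each of its minors $L'$ and each $T\subseteq V(L')$ with $|T|\ge2$, some set $X$ balanced on $T$ has $\lambda_{L'}(X)\le t|V(L')|^{1-\eps}$. Minors of narrow systems are narrow. A cubic tree has an edge balanced on any given set of at least two leaves, so by Lemma~\ref{lem:bouchet} the hypothesis of Theorem~\ref{thm:narrow} implies that $L_G$ is narrow.

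\begin{lemma}
\label{lem:cheap}
Let $L$ be narrow and $Z\subseteq V(L)$.
\begin{enumerate}
\item For each $T\subseteq Z$ with $|T|\ge2$, some $X\subseteq Z$ balanced on $T$ has $\cost(X,Z\setminus X)\le4t|Z|^{1-\eps}$.
\item For each $d\ge1$, there is a partition of $Z$ into parts of size at most $d$ whose cost is at most $t^2|Z|d^{-\eps}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shrink $V\setminus Z$ to $\lambda(Z)\le|Z|$ vertices. The resulting minor has a bipartition that is balanced on $T$ and costs at most $2t(2|Z|)^{1-\eps}$. Restricting it to $Z$ proves the first item.

For the second, start from $\{Z\}$ and split each part $P$ with $|P|>d$ by the first item, with $P$ in place of both $Z$ and $T$. The costs of the splits add up to the cost of the final partition. Charge $4t|P|^{-\eps}$ to each vertex of a split part $P$. The successive parts that contain a given vertex decrease in size by a factor of at least $3/2$, so its total charge is at most $4td^{-\eps}/(1-(2/3)^\eps)\le t^2d^{-\eps}$.
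\end{proof}

\paragraph{Well-linked sets.}
A set $W$ is \emph{well-linked} if $\lambda(X)\ge\min(|W\cap X|,|W\setminus X|)$ for all $X\subseteq V$. Equivalently, $\kappa(A,W\setminus A)=\min(|A|,|W\setminus A|)$ for all $A\subseteq W$.

\begin{lemma}[\cite{OS06}]
\label{lem:wl}
If $\rw(G)>\ell$, then $L_G$ has a well-linked set of size $\ell$.
\end{lemma}

\section{Shrinking while preserving connectivities}
\label{sec:shrink}
In this section we bound the number of vertices that cannot be removed without harming one of several pairs.

\subsection{Rigid assignments}
Let $Y\subseteq V(L)$, and let $x=(x_v)_{v\in Y}$ assign a direction to each vertex of $Y$. We call $x$ \emph{rigid} if for every $v\in Y$ there are two pairs so that
\begin{itemize}
\item removing all of $Y$ in the directions $x$ preserves both pairs, and
\item both pairs have a bad direction at $v$, and these two directions are distinct.
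\end{itemize}
The pairs may depend on $v$. Let $L_x=\{s\in L: s_u\in x_u\text{ for all }u\in Y\}$. After identifying each $x_u$ with $\F$, the map $s\mapsto s_u$ is a linear functional $c_u$ on $L_x$. For $Z\subseteq Y$, let $r(Z)$ be the dimension of the span of $\{c_u:u\in Z\}$.

\begin{lemma}
\label{lem:spread}
Let $x$ be rigid and $Z\subseteq Y'\subseteq Y$. Let $L'$ be obtained from $L$ by removing $Y\setminus Y'$ in the directions $x$. Then $|Z|\le r(Z)^4$ and $r(Z)\le\lambda_{L'}(Z)$.
\end{lemma}
\begin{proof}
Fix $v\in Y$, and let $(A,B)$ be one of its two pairs, with connectivity $\kappa$ and bad direction $p$. We have $p\ne x_v$, because $x$ preserves the pair.

\begin{claim}
\label{cl:sides}
There are a partition $(X_1,X_2)$ of $V-v$ and vectors $s^i\in L[X_i+v]$ for $i=1,2$ so that $s^i_v$ spans $p$ and $s^i_u\in x_u$ for all $u\in Y-v$.
\end{claim}
\begin{proof}
Choose the partition so that $A\subseteq X_1$, $B\subseteq X_2$, and $\lambda(X_2)<\kappa$ after removing $v$ in the direction $p$. Let $L_1$ be obtained from $L$ by removing $X_1\cap Y$ in the directions $x$. It preserves $(A,B)$, so $\lambda_{L_1}(X_1\setminus Y)\ge\kappa$. If we also remove $v$ in the direction $p$, then $X_1\setminus Y$ becomes the complement of $X_2$, so its value drops below $\kappa$. By Lemma~\ref{lem:drop}, some vector of $L_1[(X_1\setminus Y)+v]$ spans $p$ at $v$. This vector is the restriction of a vector $s^1$ of $L$ with the required properties. The vector $s^2$ is found symmetrically.
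\end{proof}

Let $\tilde s^1,\tilde s^2$ be the vectors that the claim gives for the other pair of $v$. The two bad directions span $\F^2$. So for all $i,j\in\{1,2\}$, some linear combination $s^{ij}$ of $s^i$ and $\tilde s^j$ spans $x_v$ at $v$, and then $s^{ij}\in L_x$. At any $u\in Y-v$, some $s^i$ and some $\tilde s^j$ vanish. Hence for $u\in Y$,
\[c_u(s^{11})\,c_u(s^{12})\,c_u(s^{21})\,c_u(s^{22})\neq0\quad\text{if and only if}\quad u=v.\]
As $v$ was arbitrary, the tensors $c_u^{\otimes4}$ are linearly independent. Those with $u\in Z$ lie in a space of dimension $r(Z)^4$, which gives the first inequality.

Next suppose that $s\in L_x$ vanishes outside $Y$. For each $v\in Y$, the vector $s^1$ of Claim~\ref{cl:sides} gives $0=\langle s,s^1\rangle=\langle s_v,s^1_v\rangle$, so $s_v\in p\cap x_v=\{0\}$. Thus $s=0$. It follows that $L'[Z]$ meets the space $D=\bigoplus_{u\in Z}x_u$ only in zero. The projection of $L_x$ to $Z$ has dimension $r(Z)$ and is orthogonal to both $D$ and $L'[Z]$. Therefore $r(Z)\le2|Z|-|Z|-\dim L'[Z]=\lambda_{L'}(Z)$.
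\end{proof}

We apply this lemma twice. The first application is an isoperimetric inequality.

\begin{lemma}
\label{lem:iso}
Let $W$ be well-linked in a system $L$ over $\GF(2)$, but in no proper minor of $L$. Then $|Z|\le\lambda(Z)^4$ for all $Z\subseteq V\setminus W$.
\end{lemma}
\begin{proof}
Let $Y=V\setminus W$. By minimality, each of the three directions at a vertex of $Y$ is bad for some pair of the form $(A,W\setminus A)$. Extend the scalars to an infinite field. This keeps $\lambda$ and commutes with removals in the three original directions, so these directions remain bad for the same pairs. There are now infinitely many directions and only finitely many pairs. By Lemma~\ref{lem:onebad}, we can remove the vertices of $Y$ one by one while preserving all pairs $(A,W\setminus A)$. The directions used form a rigid assignment, and we apply Lemma~\ref{lem:spread} with $Y'=Y$.
\end{proof}

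The second application stays in $\GF(2)$, where narrowness makes the bound linear.

\begin{lemma}
\label{lem:sample}
Let $L$ be narrow, let $Y$ have a rigid assignment over $\GF(2)$, and let $b$ be an integer with $\max(1,\lambda(Y))\le b\le2^t$. Then $|Y|\le b\,t^{17/\eps}$.
\end{lemma}
\begin{proof}
Let $m=bt^2$ and $d=\lceil t^{4/\eps}\rceil$. As $4d^4\le t^{17/\eps}$, it suffices to derive a contradiction from $|Y|\ge4bd^4$.

Pick $y_1,\dots,y_m\in Y$ independently and uniformly. Let $Y'$ be the set of picked vertices, and let $L'$ be as in Lemma~\ref{lem:spread}. We have $\lambda_{L'}(Y')=\lambda_{L'}(V\setminus Y)\le b$. By Lemma~\ref{lem:cheap}, in $L'$ the set $Y'$ has a partition $\Pc$ into parts of size at most $d$, of cost at most $t^2md^{-\eps}\le b$. By Lemma~\ref{lem:spread},
\[\sum_{P\in\Pc}r(P)\le\sum_{P\in\Pc}\lambda_{L'}(P)\le2b.\]

Call a family of disjoint non-empty subsets of $\{1,\dots,m\}$ a \emph{pattern} if each set has size at most $d$ and their total size is at most $2b$. A pattern \emph{covers} the sample if every $c_{y_i}$ lies in the span of $\{c_{y_j}:j\in J\}$ for some set $J$ of the pattern. Choosing a basis in each part of $\Pc$ shows that every sample is covered by some pattern.

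A pattern can be written as a list of $2b$ entries, each being blank or an index together with a bit that marks the start of a new set. So there are at most $(2m+1)^{2b}$ patterns. Fix one, and condition on the picks that it indexes. By Lemma~\ref{lem:spread}, each of its at most $2b$ spans contains $c_u$ for at most $d^4$ vertices $u\in Y$. Hence each other pick is covered with probability at most $1/2$. The probability that some pattern covers the sample is therefore at most
\[(2m+1)^{2b}\,2^{-(m-2b)}=2^{\,b(2\log(2m+1)+2-t^2)}<1,\]
where we used $\log b\le t$. This is a contradiction.
\end{proof}

\subsection{The shrinking lemma}
We now pass from two pairs to many. This is where the third direction is used.

\begin{lemma}
\label{lem:shrink}
Let $L$ be narrow and $X\subseteq V(L)$. Consider at most $2t$ pairs, and let $Q$ be the set of vertices of $X$ that occur in them. Let $b$ be an integer with $\max(1,\lambda(X)+|Q|)\le b\le2^{t-1}$. Then $X$ can be shrunk to at most $b\,t^{20/\eps}$ vertices while preserving all the pairs.
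\end{lemma}
\begin{proof}
Add the pair $(B,V\setminus X)$ of Lemma~\ref{lem:basis} to the list, and let $Q'=Q\cup B$, so that $|Q'|\le b$. Remove vertices of $X\setminus Q'$ for as long as all pairs can be preserved. Because of the added pair, this is a shrinking of $X$. Let $U$ be the set of remaining vertices of $X\setminus Q'$.

Let $p_1,p_2,p_3$ be the three directions. At each $v\in U$, the direction $p_1$ is bad for some pair and $p_2$ is bad for some pair. Choosing these two pairs divides $U$ into at most $(2t+1)^2$ classes. Fix a class $Y$. By Lemma~\ref{lem:onebad}, we can remove the vertices of $U\setminus Y$ one by one while preserving the two pairs of $Y$. In the resulting minor $L'$, the directions $p_1$ and $p_2$ are still their bad directions at each vertex of $Y$. Bad directions persist and are unique, so removing the vertices of $Y$ one by one in the direction $p_3$ preserves both pairs. Thus the constant assignment $p_3$ on $Y$ is rigid in $L'$.

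The complement of $Y$ in $L'$ is $(V\setminus X)\cup Q'$, so $\lambda_{L'}(Y)\le2b$. Lemma~\ref{lem:sample} gives $|Y|\le2b\,t^{17/\eps}$. Summing over the classes, $|U|+|Q'|\le b\,t^{20/\eps}$.
\end{proof}

\subsection{Connectivity inside a set}
We will need to preserve lower bounds on $\iota_Z(A,B)$. Define the relaxation
\[\tilde\iota_Z(A,B)=\min\bigl\{\lambda(X)+\lambda(X')-\lambda(Z):\ A\subseteq X\subseteq Z\setminus B,\ \ B\subseteq X'\subseteq Z\setminus A,\ \ X\cup X'=Z\bigr\},\]
in which the two sides may overlap. For optimal $X$ and $X'$, submodularity gives $\lambda(X\cap X')\le\tilde\iota_Z(A,B)$, and~\eqref{eq:posi} gives $\lambda(Z\setminus X)\le\lambda(X')+\lambda(X\cap X')$. Hence
\begin{equation}
\label{eq:relax}
\iota_Z(A,B)\le2\,\tilde\iota_Z(A,B).
\end{equation}

\begin{lemma}
\label{lem:cert}
Let $A,B\subseteq Z$ be disjoint, $E=V\setminus Z$, and $a=\tilde\iota_Z(A,B)$. There is a set $F\subseteq Z\setminus(A\cup B)$ with $|F|\le\lambda(Z)+|B|$ and the following property. In every minor $L'$ that preserves the pairs $(A\cup F,B\cup E)$ and $(B\cup F,A\cup E)$, the set $Z'=V(L')\setminus E$ satisfies $\iota_{Z'}(A,B)\ge a$.
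\end{lemma}
\begin{proof}
Let $U=Z\setminus(A\cup B)$, $\kappa_1=\kappa(A,B\cup E)$, and $\kappa_2=\kappa(B,A\cup E)$. For $Y\subseteq U$ let
\[r_1(Y)=\kappa(A\cup Y,B\cup E)-\kappa_1,\qquad r_2(Y)=\kappa(B\cup Y,A\cup E)-\kappa_2.\]
These functions are monotone and submodular, vanish on $\emptyset$, and grow by at most $1$ when a vertex is added. So they are rank functions of matroids on $U$. The two sets that attain the connectivities in $r_1(Y)$ and $r_2(U\setminus Y)$ cover $Z$, which gives
\[r_1(Y)+r_2(U\setminus Y)\ge a+\lambda(Z)-\kappa_1-\kappa_2.\]
By the matroid intersection theorem~\cite{Edm70}, the minimum of the left side over $Y$ is the size of a largest common independent set $F$. We have $|F|\le r_1(U)\le\lambda(B\cup E)\le\lambda(Z)+|B|$.

Let $A\subseteq X\subseteq Z'\setminus B$. Since $L'$ preserves the first pair,
\[\lambda_{L'}(X)\ge\lambda_{L'}(X\cup F)-|F\setminus X|\ge\kappa_1+|F\cap X|.\]
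The second pair gives $\lambda_{L'}(Z'\setminus X)\ge\kappa_2+|F\setminus X|$ in the same way. Finally, $\lambda_{L'}(Z')=\lambda_{L'}(E)\le\lambda_L(Z)$. So the cost of $(X,Z'\setminus X)$ is at least $\kappa_1+\kappa_2+|F|-\lambda_L(Z)\ge a$.
\end{proof}

\section{Regions}
\label{sec:regions}
In this section we construct a terminal set and $t$ regions, each of which connects the terminals without help from the others. We use the parameters
\[K_0=\lceil t^{30/\eps^2}\rceil,\qquad S=\lceil K_0^{8/\eps}\rceil,\qquad \ell=8S^{18},\qquad \eta=1-(3/4)^{\eps/2}.\]
Note that $\ell\le t^{5000/\eps^3}$. Throughout the section, $L$ is a narrow system on $V$, and $W$ is a set of size $\ell$ that is well-linked in $L$ but in no proper minor of $L$.

Call a set $X$ \emph{small} if $|X\cap W|\le\ell/2$. Every set or its complement is small, and a small set satisfies $|X\cap W|\le\lambda(X)$. Then $\lambda(X\setminus W)\le2\lambda(X)$, so Lemma~\ref{lem:iso} gives
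\begin{equation}
\label{eq:iso}
|X|\le17\lambda(X)^4\quad\text{for every small set }X.
\end{equation}
Let $f(X)$ be the minimum of $\ell/4$ and the values $\lambda(X')$ over all small sets $X'\supseteq X$. This is the rank function of a matroid, as in the tangle matroid of~\cite{RS91}. Indeed, $f$ is monotone, $f(\emptyset)=0$, and $f(\{v\})\le1$. Submodularity for two sets follows from monotonicity if one of them has value $\ell/4$. Otherwise it follows from the submodularity of $\lambda$, because the union of the two minimizers is small. We also have $f(W)=\ell/4$.

\subsection{Finding the regions}

\begin{lemma}
\label{lem:regions}
There are an integer $K$ with $K_0\le K\le S^4$ and disjoint small sets $R_1,\dots,R_t$ with union $R$ so that, for $q=\lceil K/t^5\rceil$ and every $j$,
\begin{enumerate}
\item $\lambda(R_j)\le2K$,
\item $\cost(Y,R_j\setminus Y)\ge\eta\cdot\min(\lambda(Y),\lambda(R_j\setminus Y))$ for all $Y\subseteq R_j$, and
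\item $f(R)\ge f(R\setminus R_j)+q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|V|\ge\ell$ and $\varphi(z)=z^{1+\eps/2}+z^5/S^4$. Choose a partition $\Pc$ of $V$ into non-empty small sets that minimizes $\sum_{P\in\Pc}\varphi(\lambda(P))$. Let $M=(4t)^5$.

\begin{claim}
For some integer $K$ with $K_0\le K\le S^4$, at least $M$ parts $P$ have $K\le\lambda(P)<2K$.
\end{claim}
\begin{proof}
Lemma~\ref{lem:cheap} gives a partition of $V$ into parts of size at most $S$ whose $\lambda$-values sum to at most $t^2nS^{-\eps}$. These parts are small, and $\varphi(z)\le2S^{\eps/2}z$ for $z\le S$. Hence
\[\sum_{P\in\Pc}\varphi(\lambda(P))\le2t^2nS^{-\eps/2}\le\frac{2t^2n}{K_0^4}\le\frac{n}{68K_0^3}.\]
If $\lambda(P)<K_0$ or $\lambda(P)>S^4$, then~\eqref{eq:iso} gives $|P|\le17K_0^3\,\varphi(\lambda(P))$. Such parts therefore cover at most $n/4$ vertices. Every other part has at most $17S^{16}$ vertices, so there are at least $S^2/3$ other parts. Their $\lambda$-values lie in at most $4\log S+1$ intervals of the form $[2^iK_0,2^{i+1}K_0)$. One interval receives at least $S\ge M$ of them.
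\end{proof}

\begin{claim}
Every part $P\in\Pc$ satisfies the inequality of the second item.
\end{claim}
\begin{proof}
Let $\alpha\le\alpha'$ be the numbers $\lambda(Y)/\lambda(P)$ and $\lambda(P\setminus Y)/\lambda(P)$; here $\lambda(P)>0$ by~\eqref{eq:iso}. We need $\alpha+\alpha'-1\ge\eta\alpha$. This is clear if $\alpha'\ge1$ or $\alpha\ge3/4$, so assume that neither holds. Splitting $P$ does not improve $\Pc$, and $\varphi(\beta z)\le\beta^{1+\eps/2}\varphi(z)$ for $\beta\le1$. Thus $1\le\alpha^{1+\eps/2}+(\alpha')^{1+\eps/2}\le(1-\eta)\alpha+\alpha'$.
\end{proof}

\begin{claim}
The union $U$ of $M$ parts with $K\le\lambda(P)<2K$ satisfies $f(U)\ge4tK$.
\end{claim}
\begin{proof}
Both $\lambda(U)$ and $|U\cap W|$ are at most $2KM<\ell/4$. So there is a small set $C\supseteq U$ with $\lambda(C)=f(U)$. For any other part $P$, the set $C\setminus P$ is a small superset of $U$. Hence $\lambda(C\setminus P)\ge\lambda(C)$, and~\eqref{eq:posi} gives $\lambda(P\setminus C)\le\lambda(P)$. Comparing $\Pc$ with the partition into $C$ and the sets $P\setminus C$, we get $\varphi(\lambda(C))\ge M\varphi(K)$. Since $\varphi$ is increasing and $\varphi(\beta z)\le\beta^5\varphi(z)$ for $\beta\ge1$, this yields $\lambda(C)\ge M^{1/5}K=4tK$.
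\end{proof}

Start with these $M$ parts, and repeatedly discard a part if this lowers the $f$-value of the union by less than $q$. The total loss is at most $Mq\le2048K\le2tK$. The remaining union has $f$-value at least $2tK$, so at least $t$ parts remain. By the submodularity of $f$, any $t$ of them satisfy the third item.
\end{proof}

\subsection{Linking the regions to terminals}
Fix the objects given by Lemma~\ref{lem:regions}, and let $E_j=R\setminus R_j$. Since $f$ is a matroid rank function, there are sets $W_j\subseteq R_j$ of size $q$ with $f(E_j\cup W_j)=f(E_j)+q$. Since $f(W)=\ell/4\ge f(R)+q$, there is also a set $T\subseteq W\setminus R$ of size $q$ with $f(R\cup T)=f(R)+q$. Consequently,
\begin{equation}
\label{eq:indep}
f(E_j\cup T)=f(E_j\cup W_j)=f(E_j)+q,\qquad f(E_j\cup T\cup W_j)=f(E_j)+2q.
\end{equation}

\begin{lemma}
\label{lem:link}
For every $j$, the set $Z=V\setminus E_j$ satisfies $\tilde\iota_Z(T,W_j)\ge2q$.
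\end{lemma}
\begin{proof}
Write $E=E_j$. This set is small, and $\lambda(E)+2q\le\ell/8$. Suppose that $X\supseteq T$ and $X'\supseteq W_j$ are as in the definition of $\tilde\iota_Z$ and satisfy $\lambda(X)+\lambda(X')<\lambda(E)+2q$. Let $Y=Z\setminus X$ and $Y'=Z\setminus X'$. Then $W_j\subseteq Y\subseteq X'$ and $T\subseteq Y'\subseteq X$, and $Y\cap Y'=\emptyset$.

A union of at most three small sets, each with $\lambda$-value at most $\ell/8$, is small. Since $E\cup X\cup X'=V$, one of $X$ and $X'$ is not small. As~\eqref{eq:indep} is symmetric in $T$ and $W_j$, we may assume that it is $X$. Then its complement $E\cup Y$ is small.

If $X'$ is not small either, then $E\cup Y'$ is small, and submodularity gives the contradiction
\[\lambda(X)+\lambda(X')=\lambda(E\cup Y)+\lambda(E\cup Y')\ge\lambda(E)+\lambda(E\cup Y\cup Y')\ge\lambda(E)+2q.\]

So $X'$ is small. Take a small set $C\supseteq E$ with $\lambda(C)=f(E)$. The sets $C\cup Y$ and $C\cup X'$ are small and contain $E\cup W_j$, so their $\lambda$-values are at least $\lambda(C)+q$. Submodularity with $C$ now gives
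\[\lambda(E\cup Y)\ge q+\lambda(E\cup(Y\cap C))\qquad\text{and}\qquad\lambda(X')\ge q+\lambda(X'\cap C).\]
As $E=(E\cup(Y\cap C))\setminus(X'\cap C)$, adding these and using~\eqref{eq:posi} yields $\lambda(X)+\lambda(X')\ge2q+\lambda(E)$, again a contradiction.
\end{proof}

Next we shrink everything outside the regions. Let $b=t^3K$, and note that $b\le t^3S^4\le2^{t-1}$.

\begin{lemma}
\label{lem:star}
The set $V\setminus R$ can be shrunk to a set $Z_0\supseteq T$ of size at most $b\,t^{20/\eps}$ so that the resulting minor $L_0$ has the following property. For every $j$ and every partition $(X,X')$ of $Z_0\cup R_j$ with $X$ balanced on $T$, we have $\cost(X,X')\ge\eta q/6$.
\end{lemma}
\begin{proof}
For each $j$, apply Lemma~\ref{lem:cert} to $T$, $W_j$, and $V\setminus E_j$. This gives $2t$ pairs, which together use at most $q+t(2tK+q)$ vertices outside $R$. As $\lambda(V\setminus R)\le2tK$, Lemma~\ref{lem:shrink} applies with our $b$, and we shrink $V\setminus R$ while preserving these pairs. By Lemma~\ref{lem:link}, in $L_0$ we have $\iota_{Z_0\cup R_j}(T,W_j)\ge2q$ for all $j$.

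Now consider $(X,X')$. Moving $T\setminus X$ into $X$ and $W_j\cap X$ out of $X$ shows that
\[\cost(X,X')\ge2q-2|T\setminus X|-2|W_j\cap X|=2\bigl(|T\cap X|-|W_j\cap X|\bigr).\]
The same holds with $X'$ in place of $X$. So if $|T\cap X|$ and $|W_j\cap X|$ differ by at least $q/6$, the cost is at least $q/3$.

Otherwise each of $X\cap R_j$ and $X'\cap R_j$ contains at least $q/6$ vertices of $W_j$. These two sets are small and $W_j$ is independent in $f$, so both have $\lambda$-value at least $q/6$ in $L$. Shrinking $V\setminus R$ does not change $\lambda$ on subsets of $R_j$. Restricting the partition to $R_j$ and using the second item of Lemma~\ref{lem:regions} gives $\cost(X,X')\ge\eta q/6$.
\end{proof}

\section{The expander theorem}
\label{sec:game}
In this section we combine the previous two sections to prove Theorems~\ref{thm:narrow} and~\ref{thm:main}.

\subsection{The cut-matching game}
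The following lemma bounds the number of times that a cheap cut can be made expensive.

\begin{lemma}
\label{lem:game}
Let $T\subseteq Z_0\subseteq Z_1\subseteq\dots\subseteq Z_h$ be vertex sets of a system, with $|T|=q\ge2$, and let $\gamma>0$. Suppose that for every $j\in\{1,\dots,h\}$ there is a set $X_j\subseteq Z_{j-1}$ with
\[\cost(X_j,Z_{j-1}\setminus X_j)\le\frac{\gamma^2q}{8\log q}\qquad\text{and}\qquad\iota_{Z_j}(T\cap X_j,T\setminus X_j)\ge\gamma q.\]
Then $h\le4\log q/\gamma$.
\end{lemma}
\begin{proof}
Let $\mu=\gamma/(2\log q)$. For a partition $\Pc$ let $\ent(\Pc)=\sum_{P\in\Pc}|P\cap T|\log|P\cap T|$, and define
\[\Phi_j=\min\{\cost(\Pc)+\mu\cdot\ent(\Pc):\ \Pc\text{ is a partition of }Z_j\}.\]
The partition with one part shows that $0\le\Phi_j\le\mu q\log q=\gamma q/2$. So it suffices to prove that $\Phi_j\ge\Phi_{j-1}+\mu\gamma q/4$.

Let $\Pc$ attain $\Phi_j$. Write $A=T\cap X_j$, $B=T\setminus X_j$, and $u=\sum_{P\in\Pc}\min(|P\cap A|,|P\cap B|)$. Merge the parts with $|P\cap A|\ge|P\cap B|$ into one side, and the other parts into the other side. This bipartition costs at most $\cost(\Pc)\le\gamma q/2$, and moving $u$ vertices makes it separate $A$ from $B$. Hence $\gamma q\le\gamma q/2+2u$, that is, $u\ge\gamma q/4$.

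Let $\Qc$ be obtained by restricting $\Pc$ to $Z_{j-1}$ and refining it by $(X_j,Z_{j-1}\setminus X_j)$. Then $\cost(\Qc)\le\cost(\Pc)+\mu\gamma q/4$. The concavity of binary entropy gives $(a+a')\log(a+a')-a\log a-a'\log a'\ge2\min(a,a')$, so $\ent(\Qc)\le\ent(\Pc)-2u$. Therefore
\[\Phi_{j-1}\le\Phi_j+\mu\gamma q/4-2\mu u\le\Phi_j-\mu\gamma q/4.\qedhere\]
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
The system $L_G$ is narrow. Suppose that $\rw(G)>t^{5000/\eps^3}\ge\ell$. By Lemma~\ref{lem:wl}, there is a well-linked set $W$ of size $\ell$. Let $L$ be a minimal minor of $L_G$ in which $W$ is well-linked, and take the objects constructed from $L$ in Section~\ref{sec:regions}. Let $\gamma=\eta/12$.

For $j=1,\dots,t$, we will obtain $L_j$ from $L_{j-1}$ by shrinking $R_j$ to at most $b\,t^{20/\eps}$ vertices, and $Z_j$ by adding these vertices to $Z_{j-1}$. Thus $V(L_j)=Z_j\cup R_{j+1}\cup\dots\cup R_t$, and
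\[|Z_j|\le(t+1)\,b\,t^{20/\eps}\le t^{23/\eps}K.\]

Consider round $j$. By Lemma~\ref{lem:cheap} in $L_{j-1}$, there is a set $X_j\subseteq Z_{j-1}$ balanced on $T$ with
\begin{equation}
\label{eq:cheap}
\cost(X_j,Z_{j-1}\setminus X_j)\le4t^{1+23/\eps}K^{1-\eps}\le4t^{1-7/\eps}K\le\frac qt\le\frac{\gamma^2q}{8\log q}.
\end{equation}
Here we used, in order, that $K^\eps\ge t^{30/\eps}$, that $q\ge K/t^5$ and $\eps\le1/2$, and that $\log q=O(\eps^{-3}\log t)$ while $\gamma$ depends only on $\eps$.

Let $A=T\cap X_j$, $B=T\setminus X_j$, and $Z=Z_{j-1}\cup R_j$. The earlier rounds shrank sets disjoint from $Z_0\cup R_j$, so the conclusion of Lemma~\ref{lem:star} for this $j$ still holds in $L_{j-1}$. Restricting partitions of $Z$ to $Z_0\cup R_j$ gives $\iota_Z(A,B)\ge\eta q/6$, and then~\eqref{eq:relax} gives $\tilde\iota_Z(A,B)\ge\gamma q$.

We have $\lambda(Z)\le2tK$, since the complement of $Z$ is the union of the later regions. So the two pairs of Lemma~\ref{lem:cert} use at most $2tK+q$ vertices of $R_j$. As $\lambda(R_j)\le2K$, Lemma~\ref{lem:shrink} shrinks $R_j$ to at most $b\,t^{20/\eps}$ vertices while preserving both pairs. This defines $L_j$, and in $L_j$ we have
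\begin{equation}
\label{eq:exp}
\iota_{Z_j}(T\cap X_j,T\setminus X_j)\ge\gamma q.
\end{equation}

Rounds after the $j$th do not change $\lambda$ on subsets of $Z_j$. Hence~\eqref{eq:cheap} and~\eqref{eq:exp} hold in $L_t$ for all $j$. Lemma~\ref{lem:game} gives $t\le4\log q/\gamma=O(\eps^{-3}\gamma^{-1}\log t)$, which is false for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have rankwidth $k$. Among its non-empty vertex-minors, choose $H$ to maximize $\tau=\rw(H)/N^{1-\eps}$, where $N=|V(H)|$. Theorem~\ref{thm:narrow} applies to $G$ with every sufficiently large integer $t\ge\tau$. For $k$ large enough, it follows that $\tau\ge2$ and $\lceil\tau\rceil\ge k^{\eps^3/5000}$. Since $N\ge\rw(H)\ge\tau$, we get $N\ge k^{\eps^3/5000}$.

Let $X\subseteq V(H)$ with $1\le|X|\le N/2$. Joining optimal decompositions of $H[X]$ and $H-X$ by an edge shows that
\[\rw(H)\le\cutrk_H(X)+\max\bigl(\rw(H[X]),\rw(H-X)\bigr)\le\cutrk_H(X)+\tau(N-|X|)^{1-\eps}.\]
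By concavity,
\[\cutrk_H(X)\ge\tau\bigl(N^{1-\eps}-(N-|X|)^{1-\eps}\bigr)\ge\tau(1-\eps)|X|N^{-\eps}\ge|X|/N^{\eps}.\]
Thus $H$ is an $\eps$-expander.
\end{proof}

\section{Conclusions}
\label{sec:concl}
We showed that large rankwidth is always witnessed, with polynomial loss, by a vertex-minor whose rankwidth is almost linear in its number of vertices. We close with three problems that remain open.

The first is the polynomial grid theorem for vertex-minors, which by Corollary~\ref{cor:red} is now a question about expanders. A positive answer would give every $N$-vertex expander an independent set of size $N^{\Omega(1)}$ as a vertex-minor. Ascoli, Frederickson, Frederickson, McFarland, and Post~\cite{AFFMP} conjecture this for all graphs, but the best general bound that we know of is their logarithmic one.

The second is to sharpen Theorem~\ref{thm:main}. Can the factor $N^\eps$ be replaced by a constant, and can $N$ be taken to be $k^{1-o(1)}$? In our proof both are limited by the factor $t^{O(1/\eps)}$ in Lemma~\ref{lem:shrink}.

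The third is algorithmic. Our proof chooses a minimal minor for exponentially many pairs, an optimal partition, and cheap balanced cuts, and we do not know how to make these choices in polynomial time. Can the expander be found efficiently when $k$ is part of the input?

\end{document}
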